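# The orbit method and character formulas for all admissible representations of a non-connected real reductive algebraic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an almost algebraic real reductive group, possibly non-connected. J.-Y. Ducloux described the irreducible tempered characters of $G$, near each elliptic element $e$, by Fourier transforms of coadjoint orbits of the centralizer $G(e)$. I prove a formula of this kind for every admissible representation of finite length, whatever its infinitesimal character. It holds on the whole Lie algebra of $G(e)$. Real orbits are replaced by explicit contours, and the coefficients are traces of $e$ on Lie algebra homology. Among irreducible representations, real orbits suffice exactly for the tempered ones.

### Table of contents

**Introduction and general notation**

**I. The "contour" parameters**
1. Reminders on invariant eigendistributions
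2. The generalized functions $\widehat\beta_{O,\lambda}$
3. Borel subalgebras fixed by a semisimple element

**II. The "homology" parameters**

4. Local expressions of characters
5. Passage from $G$ to a Levi subgroup
6. The coefficients $c_V(e,O,\lambda)$

**III. Characters of representations**

7. The character formula
8. Passage to the singular case
9. The tempered case

**Index of notation**

**References**

## Introduction and general notation

This article extends Kirillov's character formula, in its form by descent, from the tempered representations of a non-connected reductive group to all its admissible representations. It rests on four bodies of work:

– Ducloux's formula [Duc 02, Th. 10.2] for tempered characters, which completes those of Duflo, Heckman and Vergne [DHV 84] and of Bouaziz [Bou 87];

– Bouaziz's regularity and descent theorems for non-connected groups [Bou 87];

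– Rossmann's idea [Ros 84] of integrating over contours in complex coadjoint orbits, developed by Schmid and Vilonen [SV 98];

– the proof of Osborne's conjecture by Hecht and Schmid [HS 83], Vogan's version for Borel subalgebras [Vog 79], and the twisted versions of Bergeron and Clozel [BC 13] and of C. Huang [Hua 25].

The groups are those of [Duc 02].

**Hypothesis.** *$G$ is a real Lie group admitting a morphism, with finite central kernel, onto an open subgroup of the group of real points of a linear algebraic group. Its Lie algebra $\mathfrak g$ is reductive, and the centre of $\mathfrak g$ consists of semisimple elements.*

Let $\Theta$ be an irreducible tempered character and $e$ an elliptic element. Ducloux writes $k_e(X)\,\Theta(e\exp X)$, for $X$ in a neighbourhood of $0$ in $\mathfrak g(e)$, as a combination of Fourier transforms of regular coadjoint orbits. Here $k_e$ is the square root of a Jacobian.

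Schmid and Vilonen treat all admissible representations, but only of groups acting on $\mathfrak g_{\mathbb C}$ by inner automorphisms. They prove a fixed point formula on the group and an integral formula at $e=1$. Harris and Oshima [HO 17] give explicit contours for certain unitary representations, also at $e=1$. I know of no integral formula at the other elliptic elements outside the tempered dual. Theorem 7.1 supplies one. Together with Corollary 9.1, it can be summarized as follows.

**Results.** *Let $V$ be the Harish-Chandra module of an admissible representation of $G$ of finite length, and let $e$ be elliptic. For **every** $X\in\mathfrak g(e)$ such that $e\exp X$ is regular,*

$$k_e(X)\,\Theta_V(e\exp X)=\sum_{\lambda\in(\mathfrak h^*)^e/W^e}\frac1{|W^e_\lambda|}\sum_{O\in G(e)_0\backslash\mathcal B^e}\frac{\sum_i(-1)^i\operatorname{tr}\big(e\mid H_i(\mathfrak n_x,V)_{\lambda+\rho}\big)}{\det\big(1-e\mid\mathfrak n_x/\mathfrak n_x(e)\big)}\;\widehat\beta_{O,\lambda}(X).$$

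*Here $\mathcal B^e$ is the set of fixed points of $e$ in the flag variety, $x$ is a suitable point of $O$, and $\widehat\beta_{O,\lambda}$ is the Fourier transform of an explicit contour. The sums are finite.*

*Ducloux's formula also holds on all of $\mathfrak g(e)$. An irreducible representation admits a formula with real orbits if and only if it is tempered.*

Thus no restriction remains on the representation, its infinitesimal character, or $X$. For $e=1$ the result is a variant of what is known from [Vog 79] and [SV 98], and I claim no novelty in that case. I do not enlarge the class of groups, and I give no algorithm computing the traces from Langlands parameters.

The proof has three steps.

*Step 1.* I deform a real regular orbit into a contour with arbitrary complex parameter $\lambda$. In each local expression of its Fourier transform, certain distinguished coefficients equal $0$ or $1$. For regular $\lambda$, such coefficients determine an invariant eigendistribution.

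*Step 2.* I compute the distinguished coefficients of the character by an Osborne formula, valid for every component of $G$ and every Borel subalgebra. Its parabolic part is Huang's theorem when $G$ is the extension of a connected algebraic group by a pinned automorphism of finite order. I include a proof, because non-linear coverings occur here.

*Step 3.* A tensor product argument removes the regularity assumption on $\lambda$ and produces the factor $1/|W^e_\lambda|$.

**Definition 0.1.** **(a)** $G_0$ is the identity component of $G$. The centralizers of an element $s$ are $G(s)$ and $\mathfrak g(s)$, and similarly for elements of $\mathfrak g$. An element $s\in G$ is *regular* if it is semisimple and $\mathfrak g(s)$ is commutative.

**(b)** $K$ is a maximal compact subgroup, with Lie algebra $\mathfrak k$ and Cartan involution $\theta$. Whenever an elliptic element $e$ is considered, $K$ is chosen to contain it.

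**(c)** A *module* is a $(\mathfrak g,K)$-module $V$ of finite length, and $\Theta_V$ is its character. Every module is the space of $K$-finite vectors of a Hilbert representation. For $G_0$ see [Wal 88, §4.2]; in general, embed $V$ in the module induced from its restriction to $G_0$.

**(d)** $\langle\,,\rangle$ is a $G$-invariant form on $\mathfrak g$ that is positive definite on $i\mathfrak t\oplus\mathfrak a$ for every Cartan subalgebra $\mathfrak t\oplus\mathfrak a$. Throughout, $\mathfrak t$ denotes the elliptic part and $\mathfrak a$ the hyperbolic part.

**Definition 0.2.** Let $\mathfrak l$ be $\mathfrak g$ or the centralizer of a semisimple element, and put $L=\operatorname{Int}\mathfrak l$.

**(a)** $\mathcal B$ is the flag variety of $\mathfrak l_{\mathbb C}$. A point $x$ corresponds to a Borel subalgebra $\mathfrak b_x$ with nilradical $\mathfrak n_x$. The abstract Cartan algebra is $\mathfrak h=\mathfrak b_x/\mathfrak n_x$, with Weyl group $W$. The positive roots are those of $\mathfrak n_x$, and $\rho$ is their half-sum.

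**(b)** An element $\lambda\in\mathfrak h^*$ defines a linear form $\lambda_x$ on $\mathfrak b_x$ and an infinitesimal character $\chi_\lambda$. It is *negative* if $\operatorname{Re}\langle\lambda,\alpha\rangle<0$ for all positive roots $\alpha$. I write $V_\lambda$ for the $\chi_\lambda$-primary component of a module $V$.

**(c)** For a Cartan subalgebra $\mathfrak j$ of $\mathfrak l$, put $\mathcal B(\mathfrak j)=\{x:\mathfrak j\subset\mathfrak b_x\}$. For $x\in\mathcal B(\mathfrak j)$ and $X\in\mathfrak j$, put $\Pi_x(X)=\det(-\operatorname{ad}X\mid\mathfrak n_x)$.

**(d)** A *chamber* of $\mathfrak j$ is a connected component of the complement of the kernels of the **real** roots. The chamber on which the real roots of $\mathfrak n_x$ are negative is denoted $\mathfrak c_x$.

The $L$-orbits in $\mathcal B$ are finite in number. They correspond bijectively to the conjugacy classes of pairs $(\mathfrak j,x)$ with $x\in\mathcal B(\mathfrak j)$ [Mat 79].

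# I. The "contour" parameters

The first two sections concern only the Lie algebra $\mathfrak l$. They will be applied to $\mathfrak l=\mathfrak g(e)$.

## 1. Reminders on invariant eigendistributions

Say that a generalized function on a completely invariant open neighbourhood $\mathcal V$ of $0$ in $\mathfrak l$ is *of finite type* if it is $L$-invariant and is annihilated by an ideal of finite codimension of $S(\mathfrak l_{\mathbb C})^L$.

**Proposition 1.1 (Harish-Chandra [Har 65, Th. 1–3]).** *Let $\Phi$ be of finite type.*

**(a)** *$\Phi$ is a locally integrable function. For each chamber $\mathfrak c$ of a Cartan subalgebra $\mathfrak j$, the function $\Pi_x\Phi$ extends analytically to $\mathfrak c\cap\mathcal V$.*

**(b)** *Let $\varpi_x$ be the product of the coroots of $\mathfrak n_x$. The function $\partial(\varpi_x)(\Pi_x\Phi)$, which does not depend on $x$, extends continuously to $\mathfrak j\cap\mathcal V$. The extensions attached to two Cartan subalgebras agree on their intersection.*

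**Lemma 1.2.** *Let $\Lambda\subset\mathfrak h^*$ be a finite set of regular, pairwise non-conjugate elements, on which $\langle\lambda,\lambda\rangle$ is constant. Let $\Phi$ be of finite type, and suppose that on each chamber $\mathfrak c$ of each $\mathfrak j$,*

$$\Phi=\sum_{\lambda\in\Lambda}\ \sum_{x\in\mathcal B(\mathfrak j)}f(\mathfrak c,x,\lambda)\,\frac{\mathrm e^{\lambda_x}}{\Pi_x}$$

*with constant coefficients. If $f(\mathfrak c_x,x,\lambda)=0$ for all $\mathfrak j,x,\lambda$, then all the coefficients vanish.*

*Proof of the lemma.* Argue by induction on $\dim\mathfrak a$. Let the real root $\beta$ define a wall of $\mathfrak c$, and let $r$ be its reflection. By a Cayley transform, $\ker\beta$ lies in a Cartan subalgebra with smaller hyperbolic part, on which $\Phi=0$. Hence 1.1 (b) gives

$$\sum_{\lambda,x}f(\mathfrak c,x,\lambda)\,\varpi_x(\lambda_x)\,\mathrm e^{\lambda_x}=0\quad\text{on }\ker\beta .$$

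The exponents are distinct and have the same square length. Two of them therefore agree on $\ker\beta$ only if $r$ exchanges them. Since $\varpi_{rx}(\lambda_{rx})=\varpi_x(\lambda_x)\ne0$, we get $f(\mathfrak c,rx,\lambda)=-f(\mathfrak c,x,\lambda)$.

The reflection $r$ is realized in $L$, so $f(r\mathfrak c,x,\lambda)=f(\mathfrak c,rx,\lambda)$. Thus crossing a wall only changes the sign of $f(\cdot,x,\lambda)$, and this function vanishes at $\mathfrak c_x$. ∎

Let $\mathfrak j_0=\mathfrak t_0\oplus\mathfrak a_0$ be a Cartan subalgebra and let $\mu\in i\mathfrak j_0^*$ be regular. Write $\beta_\mu$ for the Liouville measure of $L\mu\subset i\mathfrak l^*$, and put $\widehat\beta_\mu(X)=\int\mathrm e^{\xi(X)}\,d\beta_\mu(\xi)$.

Part (a) below is [Var 77, Th. 4 p. 108 and Th. 7 p. 111], combined with 1.1 (a). Part (b) is the formula of [Ros 78], combined with the induction formula recalled in [Duc 02, Prop. 11.1 (b)].

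**Proposition 1.3 (Harish-Chandra, Rossmann).** **(a)** *Fix $x\in\mathcal B(\mathfrak j_0)$ and a connected component $\mathcal C$ of the regular set of $i\mathfrak j_0^*$. For each chamber $\mathfrak c$ of each $\mathfrak j$ there are constants $d(\mathfrak c,y)$ such that, whenever $\lambda_x\in\mathcal C$,*

$$\widehat\beta_{\lambda_x}=\sum_{y\in\mathcal B(\mathfrak j)}d(\mathfrak c,y)\,\mathrm e^{\lambda_y}/\Pi_y\quad\text{on }\mathfrak c .$$

*If $d(\mathfrak c,y)\neq0$, then $\operatorname{Re}\lambda_y\le0$ on $\mathfrak c$ for all these $\lambda$.*

**(b)** *$\widehat\beta_\mu$ vanishes on $\mathfrak j$ unless $\mathfrak j$ is conjugate to $\mathfrak j_0$ or $\dim\mathfrak a>\dim\mathfrak a_0$. For regular $X\in\mathfrak j_0$,*

$$\widehat\beta_\mu(X)=(-1)^q\sum_{w\in N_L(\mathfrak j_0)/Z_L(\mathfrak j_0)}\frac{\mathrm e^{w\mu(X)}}{\displaystyle\prod_{\alpha\ \mathrm{imaginary},\ \langle\alpha,w\mu\rangle>0}\alpha(X)\ \prod_{\alpha>0\ \mathrm{not\ imaginary}}|\alpha(X)|},$$

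*where $q$ is the number of positive non-compact imaginary roots.*

## 2. The generalized functions $\widehat\beta_{O,\lambda}$

The construction uses Rossmann's twisted moment map. Contours of a similar shape, and the homotopy used below, appear in [SV 98, §7] and [HO 17]. Put $n=\dim_{\mathbb C}\mathcal B$.

**Definition 2.1.** Let $\lambda\in\mathfrak h^*$ and let $O$ be an $L$-orbit in $\mathcal B$.

**(a)** Put
$$\widetilde\Omega_\lambda=\{(y,\zeta)\in\mathcal B\times\mathfrak l_{\mathbb C}^*:\ \zeta|_{\mathfrak b_y}=\lambda_y\}.$$
This is a complex manifold of dimension $2n$. Its tangent vectors are the pairs $(Ay,A\zeta+\eta)$ with $A\in\mathfrak l_{\mathbb C}$ and $\eta\in\mathfrak b_y^\perp$. Define a holomorphic $2$-form by
$$\omega\big((Ay,A\zeta+\eta),(By,B\zeta+\eta')\big)=\zeta([A,B])-\eta(B)+\eta'(A).$$
The right side vanishes when $A\in\mathfrak b_y$ and $\eta=-A\zeta$, so $\omega$ is well defined.

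**(b)** Fix a compact real form $\mathfrak l_c$ of $\mathfrak l_{\mathbb C}$. For $\kappa\in\mathfrak h^*$, let $s_\kappa(y)\in\mathfrak l_{\mathbb C}^*$ be the extension of $\kappa_y$ that vanishes on the conjugate of $\mathfrak n_y$ with respect to $\mathfrak l_c$. The map $s_\kappa$ is smooth, bounded and $\mathfrak l_c$-equivariant.

**(c)** Choose $x\in O$ and a Cartan subalgebra $\mathfrak j_0\subset\mathfrak b_x$ of $\mathfrak l$. Choose $\lambda^0\in\mathfrak h^*$ such that $\mu=\lambda^0_x$ lies in $i\mathfrak j_0^*$, is regular, and satisfies $\langle\mu,\alpha\rangle<0$ for the imaginary roots $\alpha$ of $\mathfrak n_x$. The *contour* $\Gamma_{O,\lambda}\subset\widetilde\Omega_\lambda$ is the image of the real orbit $L\mu$, with its Liouville orientation, under
$$l\mu\longmapsto\big(lx,\ l\mu+s_{\lambda-\lambda^0}(lx)\big)\qquad(l\in L).$$

**(d)** Put $\varepsilon_O=(-1)^{q+q'}$, where $q$ is as in 1.3 (b) and $q'$ is the number of pairs $\{\alpha,-\bar\alpha\}$ of complex roots of $\mathfrak j_0$ in $\mathfrak n_x$. For $\phi\in C_c^\infty(\mathfrak l)$, put $\widehat\phi(\zeta)=\int\mathrm e^{\zeta(X)}\phi(X)\,dX$ and
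$$\langle\widehat\beta_{O,\lambda},\phi\rangle=\frac{\varepsilon_O}{(2\pi i)^n\,n!}\int_{\Gamma_{O,\lambda}}\widehat\phi\ \omega^n .$$

**Proposition 2.2.** **(a)** *This integral converges and is an entire function of $\lambda$.*

**(b)** *$\widehat\beta_{O,\lambda}$ is an invariant eigendistribution on $\mathfrak l$. There are constants $d_O(\mathfrak c,y)$, independent of $\lambda$, such that on each chamber $\mathfrak c$ of each $\mathfrak j$,*
$$\widehat\beta_{O,\lambda}=\sum_{y\in\mathcal B(\mathfrak j)}d_O(\mathfrak c,y)\,\mathrm e^{\lambda_y}/\Pi_y .$$

**(c)** *$d_O(\mathfrak c_y,y)$ equals $1$ if $y\in O$, and $0$ otherwise.*

*Proof of the proposition.* **(a)** Put $\kappa=\lambda-\lambda^0$, $\xi=l\mu$, $y=lx$ and $\zeta=\xi+s_\kappa(y)$. For $A\in\mathfrak l$, choose $A_c\in\mathfrak l_c$ with $A-A_c\in\mathfrak b_y$. The parametrization of the contour sends the tangent vector $A\xi$ to $(A_cy,\ A_c\zeta+(A-A_c)\xi)$. Since $\xi$ vanishes on $[\mathfrak b_y,\mathfrak b_y]$, the pull-back of $\omega$ is
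$$(A\xi,B\xi)\longmapsto\xi([A,B])+s_\kappa(y)([A_c,B_c]).$$

Thus the pull-back of $\omega^n$ is a polynomial in $\kappa$, whose coefficients are smooth semialgebraic forms on the closed semialgebraic set $L\mu$. Such forms grow at most polynomially [BCR 98, Prop. 2.6.2], and so does the volume of $L\mu$ in balls. On the other hand, $\widehat\phi$ decreases rapidly on sets with bounded real part. The integral therefore converges, locally uniformly in $\kappa$.

**(b)** Suppose first that $\kappa$ is small and that $\kappa_x\in i\mathfrak j_0^*$. For $0\le t\le1$, put
$$\Psi(t,l\mu)=\big(lx,\ l(\mu+t\kappa_x)+s_{(1-t)\kappa}(lx)\big)\in\widetilde\Omega_\lambda .$$
The elements $\mu+t\kappa_x$ are regular, so $\Psi$ is proper. It is also semialgebraic, with bounded real part. As in (a), the form $\Psi^*(\widehat\phi\,\omega^n)$ decreases rapidly. It is closed, since $\widehat\phi\,\omega^n$ is holomorphic of top degree.

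Apply Stokes' theorem with a cut-off to a ball, and let the radius tend to infinity. The integrals at $t=0$ and $t=1$ are then equal. At $t=1$ we have the real orbit $L\lambda_x$ with its Liouville orientation. Hence
$$\widehat\beta_{O,\lambda}=\varepsilon_O\,\widehat\beta_{\lambda_x}.$$

By 1.3 (a), this proves (b) for $\lambda$ in an open subset of a real form of $\mathfrak h^*$, with $d_O=\varepsilon_Od$.

For arbitrary $\lambda$, the right side of (b) defines an invariant function on the regular set, by analytic continuation. It is bounded by a multiple of $|\Pi|^{-1}$, locally uniformly in $(X,\lambda)$, and $|\Pi|^{-1}$ is locally integrable. Its integral against $\phi$ is thus entire in $\lambda$. The identity, and the eigenvalue equations, extend to all $\lambda$.

**(c)** First let $\mathfrak j=\mathfrak j_0$. Then $y\in O$ exactly when $y=wx$ with $w\in N_L(\mathfrak j_0)$. For such $y$ and $X\in\mathfrak c_y$, the denominator of the corresponding term of 1.3 (b) is $(-1)^{q'}\Pi_y(X)$. Indeed, imaginary and real roots of $\mathfrak n_y$ contribute $-\alpha(X)$ to both expressions. In $\Pi_y$, a complex pair $\{\alpha,\bar\alpha\}$ contributes $|\alpha(X)|^2$, and a pair $\{\alpha,-\bar\alpha\}$ contributes $-|\alpha(X)|^2$. This proves (c) when $\mathfrak j$ is conjugate to $\mathfrak j_0$.

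By 1.3 (b), it remains to exclude the case $\dim\mathfrak a>\dim\mathfrak a_0$ and $d_O(\mathfrak c_y,y)\neq0$. Using $x$, $y$ and $\langle\,,\rangle$, identify $i\mathfrak t_0\oplus\mathfrak a_0$, $i\mathfrak t\oplus\mathfrak a$ and their duals with a single Euclidean space.

Let $\mathcal C$ be the component containing $\mu$. The singular set of a complex root has real codimension two. So $\mathcal C$ is dense in $\mathcal C'+\mathcal C''$, where $\mathcal C'\subset i\mathfrak t_0$ is the cone on which the imaginary roots of $\mathfrak n_x$ are negative, and $\mathcal C''$ is an open cone in $i\mathfrak a_0$. By 1.3 (a),
$$\operatorname{Re}\langle\mu',X\rangle\le0\qquad(\mu'\in\overline{\mathcal C},\ X\in\overline{\mathfrak c_y}).$$

Taking $\mu'\in\mathcal C''$ and $X\in\mathfrak t$ shows that $\mathfrak a_0\subset\mathfrak a$. Hence $\mathfrak a=\mathfrak a_0\oplus\mathfrak e$ with $\mathfrak e=\mathfrak a\cap i\mathfrak t_0\ne0$. Choose a real negative element $\xi$ whose projection $\xi_{\mathfrak e}$ on $\mathfrak e$ is non-zero. Its projections on $i\mathfrak t_0$ and on $\mathfrak a$ lie in $\mathcal C'$ and $\mathfrak c_y$ respectively. Their scalar product is $\|\xi_{\mathfrak e}\|^2>0$, a contradiction. ∎

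**Remark 2.3.** **(1)** By Lemma 1.2 and continuity in $\lambda$, the function $\widehat\beta_{O,\lambda}$ does not depend on the choices in 2.1. When $\lambda$ can be taken as $\lambda^0$, the contour is a real orbit.

**(2)** The projection $\widetilde\Omega_\lambda\to\mathfrak l_{\mathbb C}^*$ is an isomorphism over the regular complex orbit with semisimple part $\lambda$, and there $\omega$ is the Kirillov form. The rest of $\widetilde\Omega_\lambda$ is a subvariety of smaller dimension, which contributes nothing to the integral. So even for singular $\lambda$, one integrates the Liouville form over a chain in a regular coadjoint orbit.

## 3. Borel subalgebras fixed by a semisimple element

From now on $\mathcal B$, $\mathfrak h$ and $W$ refer to $\mathfrak g$. The finite group $G/G_0$ acts on $\mathfrak h$.

Let $s\in G$ be semisimple. Write $\mathcal B^s$ and $(\mathfrak h^*)^s$ for its fixed points, $W^s$ for its commutant in $W$, and $W^s_\lambda$ for the stabilizer of $\lambda$ in $W^s$. For a Cartan subalgebra $\mathfrak j_s=\mathfrak t\oplus\mathfrak a$ of $\mathfrak g(s)$, put $\mathcal B^s(\mathfrak j_s)=\{x\in\mathcal B^s:\mathfrak j_s\subset\mathfrak b_x\}$.

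The centralizer $\mathfrak j$ of $\mathfrak j_s$ in $\mathfrak g$ is a Cartan subalgebra [Bou 87, Lem. 1.4.1]. For $x\in\mathcal B^s$, the fixed subalgebra $\mathfrak b_x(s)$ is a Borel subalgebra of $\mathfrak g(s)_{\mathbb C}$ [Ste 68, §§7–8]. The symbols $\Pi_x$ and $\mathfrak c_x$ will refer to $\mathfrak b_x(s)$. Put
$$\delta_s(x)=\det(1-s\mid\mathfrak n_x/\mathfrak n_x(s))\ne0 .$$

**Lemma 3.1.** **(a)** *The points of $\mathcal B^s(\mathfrak j_s)$ are the Borel subalgebras defined by those elements of $i\mathfrak t\oplus\mathfrak a$ that are regular in $\mathfrak g_{\mathbb C}$. The group $W^s$ permutes them simply transitively.*

**(b)** *The map $x\mapsto\mathfrak b_x(s)$ identifies each connected component of $\mathcal B^s$ with the flag variety of $\mathfrak g(s)_{\mathbb C}$.*

**(c)** *Let $\lambda\in(\mathfrak h^*)^s$. The forms $\lambda_x$, for $x\in\mathcal B^s(\mathfrak j_s)$, are exactly the $s$-fixed forms on $\mathfrak j_{\mathbb C}$ with infinitesimal character $\chi_\lambda$. Each occurs $|W^s_\lambda|$ times. If $\lambda$ is regular, they are regular for $\mathfrak g(s)$.*

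**(d)** *For $x\in\mathcal B^s(\mathfrak j_s)$, the function*
$$k_s(X)=\frac{\mathrm e^{-\rho_x(X)}\det(1-s\exp X\mid\mathfrak n_x)}{\delta_s(x)\,\Pi_x(X)}\tag{1}$$
*is analytic on $\mathfrak j_s$ and independent of $x$. It satisfies $k_s(0)=1$ and*
$$k_s(X)^2=\det\Big(\frac{\mathrm e^{\operatorname{ad}X/2}-\mathrm e^{-\operatorname{ad}X/2}}{\operatorname{ad}X}\ \Big|\ \mathfrak g(s)\Big)\ \frac{\det(1-s\exp X\mid\mathfrak g/\mathfrak g(s))}{\det(1-s\mid\mathfrak g/\mathfrak g(s))}.$$

For elliptic $s$, therefore, $k_s$ is the analytic continuation of the factor in [Duc 02, Def. 10.1].

*Proof of the lemma.* **(a)** A regular element of $i\mathfrak t\oplus\mathfrak a$ defines an $s$-stable positive system. In particular $s$ has finite order on $\mathfrak j$. Averaging shows that every $s$-stable positive system arises in this way. The element of $W$ relating two of them commutes with $s$.

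**(b)** The connected complex group with Lie algebra $\operatorname{ad}\mathfrak g(s)_{\mathbb C}$ acts on $\mathcal B^s$, and its stabilizers are Borel subgroups. Each orbit is thus a copy of its flag variety. There are finitely many orbits, since each meets $\mathcal B^s(\mathfrak j_s)$.

**(c)** Order $\mathbb C$ lexicographically. An $s$-fixed form is dominant for some $s$-stable positive system, and each $W$-orbit has a single dominant element. By (a), two $W$-conjugate fixed forms are therefore $W^s$-conjugate. The last assertion holds because the roots of $\mathfrak g(s)$ are restrictions of roots of $\mathfrak g$.

**(d)** Decompose $\mathfrak n_x$ into lines on which $s$ acts by a scalar $z$ and $X$ by a scalar $b$. A line contributes to (1) the factor $(\mathrm e^{b/2}-\mathrm e^{-b/2})/b$ if $z=1$, and $\mathrm e^{-b/2}(1-z\mathrm e^{b})/(1-z)$ otherwise. The square of this factor is the contribution of the line and its dual to the second formula. The contributions of $\mathfrak j/\mathfrak j_s$ cancel. ∎

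**Definition 3.2.** Let $O$ be a $G(s)_0$-orbit in $\mathcal B^s$, and let $\lambda\in(\mathfrak h^*)^s$. Identify the component containing $O$ with the flag variety of $\mathfrak g(s)_{\mathbb C}$, and restrict each $\lambda_x$ to $\mathfrak b_x(s)$. Definition 2.1 then gives a generalized function $\widehat\beta_{O,\lambda}$ on $\mathfrak g(s)$.

Put $d_O(\mathfrak c,y)=0$ when $y$ lies in another component. Then 2.2 (b) and (c) hold with $y$ running over $\mathcal B^s(\mathfrak j_s)$.

# II. The "homology" parameters

This part computes the coefficient of $\mathrm e^{\lambda_x}$ in the expression of a character on the chamber $\mathfrak c_x$.

## 4. Local expressions of characters

Put $\Theta_{V,s}(X)=k_s(X)\,\Theta_V(s\exp X)$ for $X\in\mathfrak g(s)$ such that $s\exp X$ is regular. Such an $X$ is regular semisimple in $\mathfrak g(s)$.

Parts (a) and (b) below are in [Bou 87, §2]. Part (c) is deduced from them in [Duc 02, Prop. 12.3 (a), (b)].

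**Proposition 4.1 (Bouaziz).** *Let $V$ be a module.*

**(a)** *$\Theta_V$ is locally integrable on $G$ and analytic on the regular set.*

**(b)** *For each semisimple $s$, the function $\Theta_{V,s}$ is of finite type on a neighbourhood of $0$ in $\mathfrak g(s)$.*

**(c)** *Let $\gamma$ be regular and let $x\in\mathcal B^\gamma$. On the connected component of $0$ in $\{X\in\mathfrak g(\gamma):\gamma\exp X\text{ regular}\}$,*
$$\mathrm e^{-\rho_x(X)}\det(1-\gamma\exp X\mid\mathfrak n_x)\,\Theta_V(\gamma\exp X)=\sum_{\lambda\in(\mathfrak h^*)^\gamma}p_\lambda(X)\,\mathrm e^{\lambda_x(X)} .$$
*Here $p_\lambda$ is a polynomial that depends only on $V_\lambda$. It is zero if $V_\lambda=0$, and constant if $\lambda$ is regular.*

The next lemma is the reason why the final formula is global.

**Lemma 4.2.** *Let $e$ be elliptic. On each chamber $\mathfrak c$ of each $\mathfrak j_e$, the function $\Pi_x\Theta_{V,e}$ is given by a single exponential polynomial, of the form described in 4.1 (c).*

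*Proof of the lemma.* Let $X_0\in\mathfrak c$ and $s=e\exp X_0$. Then $\mathfrak j_e$ is a Cartan subalgebra of $\mathfrak g(s)$.

Suppose that $\mathfrak g(s)$ has a real root $\beta$. Then $e$ acts on its root vector by $\mathrm e^{-\beta(X_0)}$. As $e$ is elliptic, $\beta(X_0)=0$ and $\beta$ is a root of $\mathfrak g(e)$. This contradicts $X_0\in\mathfrak c$.

So $\mathfrak g(s)$ has no real root. By 4.1 (b), 1.1 (a) and formula (1) for $s$ and for $e$, the function $\Pi_x\Theta_{V,e}$ is analytic near $X_0$. Since $\mathfrak c$ is connected, 4.1 (c) gives the result. ∎

Put $F=\bigwedge^{\dim\mathcal B}\mathfrak g_{\mathbb C}$. The following lemma is a short form of the coherent continuation argument of [HS 83]. I shall use it twice.

**Lemma 4.3.** *Fix a semisimple element $s$, a Cartan subalgebra $\mathfrak j_s$ of $\mathfrak g(s)$ and $x\in\mathcal B^s(\mathfrak j_s)$. Suppose that each module $V$ is assigned a finite sum $\Delta_V=\sum_{\lambda\in(\mathfrak h^*)^s}p_{V,\lambda}\,\mathrm e^{\lambda_x}$ on $\mathfrak j_s$, with polynomial coefficients, such that:*

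*(i) $\Delta_{V\otimes F}(X)=\operatorname{tr}(s\exp X\mid F)\,\Delta_V(X)$;*

*(ii) $p_{V,\lambda}=0$ whenever $\lambda$ is negative.*

*Then $\Delta_V=0$ for all $V$.*

*Proof of the lemma.* Suppose that $\Delta_V\ne0$. Among the $\lambda$ with $p_{V,\lambda}\ne0$, choose one that minimizes $\operatorname{Re}\langle\lambda,\rho\rangle$.

The weight $-2\rho$ of $F$ has multiplicity one and is the only weight minimizing $\langle\cdot,\rho\rangle$. By (i), the coefficient of $\mathrm e^{(\lambda-2k\rho)_x}$ in $\Delta_{V\otimes F^{\otimes k}}$ is a non-zero multiple of $p_{V,\lambda}$. For large $k$ this contradicts (ii). ∎

## 5. Passage from $G$ to a Levi subgroup

Let $Y\in\mathfrak g$ satisfy $\theta Y=-Y$. Put $M=G(Y)$, $\mathfrak m=\mathfrak g(Y)$ and $a_t=\exp tY$. Let $\mathfrak u$ and $\bar{\mathfrak u}$ be the sums of the negative and of the positive eigenspaces of $\operatorname{ad}Y$, with corresponding groups $U$ and $\bar U$. Put $\mathfrak p=\mathfrak m\oplus\mathfrak u$, and let $\rho_{\mathfrak u}$ be the half-sum of the roots of $\mathfrak u$.

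Call $\gamma\in M$ *contracting* if its eigenvalues on $\mathfrak u$ have modulus less than $1$.

I use the theorem of Casselman and Osborne [CO 75] for any parabolic subalgebra. It says that the centre of $\mathcal U(\mathfrak g_{\mathbb C})$ acts on $H_i(\mathfrak u,V)$ through its Harish-Chandra projection to the centre of $\mathcal U(\mathfrak m_{\mathbb C})$. In particular, the infinitesimal characters of $H_i(\mathfrak u,V_\lambda)$ are among the $w\lambda+\rho_{\mathfrak u}$, $w\in W$.

**Proposition 5.1 (Hecht–Schmid [HS 83, Prop. 2.24, Prop. 2.32, Th. 3.6]).** **(a)** *The $H_i(\mathfrak u,V)$ are modules for $M$.*

**(b)** *If $\nu$ is an eigenvalue of $Y$ on $H_i(\mathfrak u,V)$ with $i>0$, then $Y$ has an eigenvalue on $H_0(\mathfrak u,V)$ with real part greater than $\operatorname{Re}\nu$.*

**(c)** *For every contracting $\gamma\in M\cap G_0$ that is regular in $G$,*
$$\det(1-\gamma\mid\mathfrak u)\,\Theta_V(\gamma)=\sum_i(-1)^i\,\Theta_{H_i(\mathfrak u,V)}(\gamma).\tag{2}$$

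These statements concern only the restriction of $V$ to $G_0$. The proof of the next one follows the plan of [HS 83], [BC 13] and [Hua 25]. In its third paragraph, a differential equation replaces their use of the Langlands classification.

**Proposition 5.2.** *Formula (2) holds for every contracting $\gamma\in M$ that is regular in $G$.*

*Proof of the proposition.* We may assume that $G=\langle\gamma\rangle G_0$. Then $MU$ is the normalizer of $\mathfrak p$, and $G=KMU$.

**1. Reduction to one exponent.** Choose $x\in\mathcal B^\gamma$ with $\mathfrak b_x\subset\mathfrak p_{\mathbb C}$. Let $\Delta_V(X)$ be the difference of the two sides of (2) at $\gamma\exp X$, multiplied by $\mathrm e^{-\rho_x(X)}\det(1-\gamma\exp X\mid\mathfrak n_x\cap\mathfrak m_{\mathbb C})$.

By 4.1 (c) for $G$ and for $M$, this is an exponential polynomial near $0$, and its coefficient $p_{V,\lambda}$ depends only on $V_\lambda$. Filtering $F$ by the eigenvalues of $Y$ shows that 4.3 (i) holds. It therefore suffices to prove that $p_{V,\lambda}=0$ when $\lambda$ is negative and $V=V_\lambda$.

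Put $\nu=(\lambda+\rho)_x(Y)$. Since $\lambda$ is negative,
$$\operatorname{Re}\,(w\lambda)_x(Y)<\operatorname{Re}\lambda_x(Y)\quad\text{unless $w$ lies in the Weyl group of }\mathfrak m_{\mathbb C}.\tag{3}$$

Let $E(V)$ be the generalized $\nu$-eigenspace of $Y$ in $H_0(\mathfrak u,V)$. By (3) and 5.1 (b), $\nu$ does not occur in the higher homology. So $E$ is an exact functor on $\chi_\lambda$-primary modules.

By (3) and 4.1 (c), the limit
$$\Theta_V^\nu(m)=\lim_{t\to+\infty}\mathrm e^{-\nu t}\,\Theta_V(ma_t)$$
exists, locally uniformly, on the set of elements $m$ regular in $M$. It isolates the exponents conjugate to $\lambda$ under the Weyl group of $\mathfrak m_{\mathbb C}$. We are thus reduced to proving
$$\Theta^\nu_V=\Theta_{E(V)}.\tag{4}$$
On $M\cap G_0$, this follows from 5.1 (c).

**2. Induced modules.** Let $E$ be a module for $M$ with generalized infinitesimal character $\lambda+\rho_{\mathfrak u}$. Let $I$ be the module induced from $E$ without normalization, realized in functions satisfying $f(mug)=m\cdot f(g)$. It is $\chi_\lambda$-primary.

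The usual formula for induced characters ([Bou 87, Lem. 7.1.3], where unitarity plays no role; see also [Hua 25, §4]) reads, for regular $g$,
$$\Theta_I(g)=\sum_h\frac{\Theta_E(h^{-1}gh)}{|\det(1-h^{-1}gh\mid\mathfrak u)|}.$$
Here $hMU$ runs over the fixed points of $g$ in $G/MU$, and $h$ is chosen so that $h^{-1}gh\in M$.

For $g=ma_t$ with $t$ large, the fixed points do not depend on $t$. By 4.1 (c) for $M$, the term indexed by $h$ is bounded by a combination of the functions $\exp\big(t\operatorname{Re}(\lambda_y(Y)+\rho_x(Y))\big)$, with $Y\in\mathfrak b_y\subset h\mathfrak p_{\mathbb C}$.

If $h\mathfrak p\neq\mathfrak p$, then $\mathfrak b_y\not\subset\mathfrak p_{\mathbb C}$, because conjugate parabolic subalgebras containing a common Borel subalgebra are equal. By (3), such a term does not contribute to the limit. The term $h=1$ gives
$$\Theta_I^\nu=\Theta_E .\tag{5}$$

**3. If $E(V)=0$, then $\Theta_V^\nu=0$.** Let $T$ be a Hilbert realization of $V$. Let $\mathcal D$ be the Fréchet space of smooth functions supported in a fixed, large, $K$-bi-invariant compact subset of $G$. For $f\in\mathcal D$ and $t\geq0$, put
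$$\tau_f(t)=\operatorname{tr}\big(T(a_t)T(f)\big).$$
Write $\tau=O(\mathrm e^{rt})$ if $|\tau_f(t)|\le N(f)\,\mathrm e^{rt}$ for some continuous seminorm $N$. This holds for some $r$.

We have $\tau_f'=\tau_{Y*f}$. If $Z\in\mathfrak u$ and $[Y,Z]=-cZ$, then $\tau_{Z*f}(t)=\mathrm e^{-ct}\tau_{f*Z}(t)$.

The centre of $\mathcal U(\mathfrak m_{\mathbb C})$ is finite over the Harish-Chandra image of the centre of $\mathcal U(\mathfrak g_{\mathbb C})$. Hence there is a non-zero polynomial $P$, with roots among the $(w\lambda+\rho)_x(Y)$, such that
$$P(Y)\in\mathfrak u\,\mathcal U(\mathfrak g_{\mathbb C})+\operatorname{Ann}V .$$
So there is $c_0>0$ such that $\tau=O(\mathrm e^{rt})$ implies $P(d/dt)\,\tau=O(\mathrm e^{(r-c_0)t})$.

Solving this equation by variation of constants finitely many times, and using (3), we obtain for some $\epsilon>0$
$$\tau_f(t)=\mathrm e^{\nu t}Q_f(t)+O(\mathrm e^{(\operatorname{Re}\nu-\epsilon)t}).$$
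Here $Q_f$ is a polynomial of bounded degree, depending linearly and continuously on $f$.

Since $E(V)=0$, there is a polynomial $P_1$, all of whose roots have real part less than $\operatorname{Re}\nu$, such that $P_1(Y)V\subset\mathfrak uV$. Apply the same iteration, with $P_1$, to the $K$-finite matrix coefficients $\langle T(a_t)v,\tilde v\rangle$. It shows that they are all $o(\mathrm e^{t\operatorname{Re}\nu})$.

If $f$ is $K$-finite on both sides, $\tau_f$ is a finite sum of such coefficients, so $Q_f=0$. These $f$ are dense in $\mathcal D$. Therefore
$$\tau=O(\mathrm e^{(\operatorname{Re}\nu-\epsilon)t}).\tag{6}$$

Now define $\Xi_t:\bar U\times M\times U\to G$ by
$$\Xi_t(\bar u,m,u)=(a_t^{-1}\bar ua_t)\,u\,m\,(a_tu^{-1}a_t^{-1})\,\bar u^{-1}.$$
The element $a_t\,\Xi_t(\bar u,m,u)$ is conjugate to $a_tm$. As $t\to+\infty$, the maps $\Xi_t$ converge in the $C^\infty$ topology to the open embedding $(\bar u,m,u)\mapsto um\bar u^{-1}$.

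Let $\psi$ be a test density on the regular set of $M$. Let $\bar\phi$ and $\phi$ be test densities of mass one on $\bar U$ and $U$. For large $t$, the images $f_t$ of $\bar\phi\otimes\psi\otimes\phi$ under $\Xi_t$ form a bounded subset of $\mathcal D$, provided the compact set was chosen large enough. Moreover
$$\int_M\Theta_V(a_tm)\,\psi(m)=\tau_{f_t}(t).$$
By (6), $\int\Theta_V^\nu\,\psi=0$. Hence $\Theta^\nu_V=0$.

**4. Conclusion.** Take $E=E(V)$. Frobenius reciprocity gives a morphism $V\to I$ such that the composite $E(V)\to E(I)\to E$ is the identity, the second arrow being evaluation at $1$.

By (5), and by (4) on $M\cap G_0$, the modules $E(I)$ and $E$ have the same character on $M\cap G_0$. So the surjection $E(I)\to E$ is bijective, and so is $E(V)\to E(I)$.

The exact functor $E$ therefore kills the kernel and the cokernel of $V\to I$. By paragraph 3 and (5), $\Theta_V^\nu=\Theta_I^\nu=\Theta_{E(V)}$. This is (4). ∎

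## 6. The coefficients $c_V(e,O,\lambda)$

Let $e\in K$. In this section we may assume that $G=\langle e\rangle G_0$. Let $\mathfrak j_e=\mathfrak t\oplus\mathfrak a$ be a $\theta$-stable Cartan subalgebra of $\mathfrak g(e)$, with centralizer $\mathfrak j$, and let $x\in\mathcal B^e(\mathfrak j_e)$.

The spaces $H_i(\mathfrak n_x,V)$ are finite-dimensional (see [HMS 15, §3.2]). They carry compatible actions of $e$ and of $\mathfrak h$.

**Definition 6.1.** For $X\in\mathfrak j_e$ and $\lambda\in(\mathfrak h^*)^e$, put
$$\mathcal E_x(X)=\sum_i(-1)^i\operatorname{tr}\big(e\exp X\mid H_i(\mathfrak n_x,V)\big),$$
$$c_V(e,x,\lambda)=\frac1{\delta_e(x)}\sum_i(-1)^i\operatorname{tr}\big(e\mid H_i(\mathfrak n_x,V)_{\lambda+\rho}\big),$$
where the subscript denotes a generalized weight space.

For $e=1$, the next statement is Vogan's form of Osborne's formula [Vog 79, §8].

**Proposition 6.2.** *For $X\in\mathfrak c_x$ such that $e\exp X$ is regular,*
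$$\det(1-e\exp X\mid\mathfrak n_x)\,\Theta_V(e\exp X)=\mathcal E_x(X).\tag{7}$$
*Equivalently, by (1),*
$$\Pi_x\Theta_{V,e}=\sum_{\lambda\in(\mathfrak h^*)^e}c_V(e,x,\lambda)\,\mathrm e^{\lambda_x}\quad\text{on }\mathfrak c_x .$$

Every $G(e)_0$-orbit $O$ in $\mathcal B^e$ contains a point $x$ attached to some $\theta$-stable $\mathfrak j_e$. By the proposition, $c_V(e,x,\lambda)$ depends only on the conjugacy class of $(\mathfrak j_e,x)$, hence only on $O$. I denote it by $c_V(e,O,\lambda)$. By conjugation, the second formula then holds for every Cartan subalgebra of $\mathfrak g(e)$.

The proof uses formal characters. Let $N$ carry an action of $e$ and a compatible decomposition into finite-dimensional generalized weight spaces. Put
$$\operatorname{ch}N=\sum_{e\mu=\mu}\operatorname{tr}(e\mid N_\mu)\,\mathrm e^\mu .$$
This is additive in exact sequences, and multiplicative for tensor products with finite-dimensional spaces.

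**Lemma 6.3.** *Formula (7) holds when $\mathfrak a$ is central in $\mathfrak g$.*

*Proof of the lemma.* By additivity we may assume that $V$ is irreducible. Then $\mathfrak a$ acts by scalars, and it suffices to take $X\in\mathfrak t$. The subalgebra $\mathfrak b_x$ is defined by an element of $i\mathfrak t$. So $\mathfrak n'=\mathfrak n_x\cap\mathfrak k_{\mathbb C}$ is the nilradical of a Borel subalgebra of $\mathfrak k_{\mathbb C}$.

Let $m_\sigma$ be the multiplicity in $V$ of $\sigma\in\widehat K$. It is $O(\dim\sigma)$. Let $T$ be a Hilbert realization of $V$, and let $\phi$ be a test density on $K$ supported in the regular set of $G$. Then $T(\phi)$ is of trace class. If $(f_k)$ is an approximate identity on $G$, then $T(f_k)T(\phi)\to T(\phi)$ in trace norm. Since $\Theta_V$ is continuous near the support of $\phi$, it follows that
$$\Theta_V=\sum_\sigma m_\sigma\operatorname{tr}\sigma$$
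as distributions on the part of $K$ that is regular in $G$.

The map $(k,X)\mapsto k\,e\exp X\,k^{-1}$ from $K_0\times\mathfrak t$ to $K$ is a submersion at regular points. So the same equality holds for $\gamma=e\exp X$, as distributions in $X$. The Euler–Poincaré principle, applied to each $\sigma$, gives
$$\det(1-\gamma\mid\mathfrak n_x)\,\Theta_V(\gamma)=\det(1-\gamma\mid\mathfrak n_x/\mathfrak n')\sum_{\sigma,j}(-1)^j\,m_\sigma\operatorname{tr}\big(\gamma\mid H_j(\mathfrak n',\sigma)\big).$$

By Kostant's theorem, the spaces $H_j(\mathfrak n',\sigma)$ have bounded dimension, and their weights have length comparable to that of the highest weights of $\sigma$. The right side is therefore a trigonometric series with coefficients of polynomial growth. Its terms may be collected, giving
$$\sum_{p,j}(-1)^{p+j}\operatorname{ch}\Big(H_j(\mathfrak n',V)\otimes{\textstyle\bigwedge^p}(\mathfrak n_x/\mathfrak n')\Big),$$
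where weights are taken for $\mathfrak j\cap\mathfrak k$.

The Hochschild–Serre spectral sequence of the subalgebra $\mathfrak n'\subset\mathfrak n_x$ has first term $H_j(\mathfrak n',V\otimes\bigwedge^p(\mathfrak n_x/\mathfrak n'))$. Filter the exterior powers so that $\mathfrak n'$ acts trivially on the quotients. All weight spaces are finite-dimensional, so the last sum equals $\mathcal E_x$. ∎

**Lemma 6.4.** *Let $x,x'\in\mathcal B^e(\mathfrak j_e)$ be adjacent across the hyperplane of a weight $\beta$ of $\mathfrak j_e$ in $\mathfrak g_{\mathbb C}$. Suppose that $\beta$ is non-zero on both $\mathfrak t$ and $\mathfrak a$. Then*
$$\frac{\mathcal E_x(X)}{\det(1-e\exp X\mid\mathfrak n_x)}=\frac{\mathcal E_{x'}(X)}{\det(1-e\exp X\mid\mathfrak n_{x'})}.$$

*Proof of the lemma.* Let $\mathfrak r=\mathfrak r^-\oplus\mathfrak j_{\mathbb C}\oplus\mathfrak r^+$ be the centralizer of $\ker\beta$. Write $\mathfrak n_x=\mathfrak r^+\oplus\mathfrak v$ and $\mathfrak n_{x'}=\mathfrak r^-\oplus\mathfrak v$. We may take the weights of $\mathfrak r^+$ to be positive multiples of $\beta$.

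Since $\theta\beta$ is not proportional to $\beta$, one of $\theta\mathfrak r^+$ and $\theta\mathfrak r^-$ lies in $\mathfrak v$. By symmetry, assume that $\theta\mathfrak r^+\subset\mathfrak v$. Put $N_i=H_i(\mathfrak v,V)$.

An element $Z\in\mathfrak r^+$ acts on $N_i$ as $Z+\theta Z\in\mathfrak k_{\mathbb C}$ does. For weight vectors $Z$, these operators shift $\mathfrak t$-weights by positive multiples of $\beta|_{\mathfrak t}\neq0$. As $V$ is $K$-finite, $\mathfrak r^+$ acts locally nilpotently on $N_i$.

By Casselman–Osborne, the centre of $\mathcal U(\mathfrak r)$ acts on $N_i$ through a finite-dimensional quotient. So $\mathfrak j$ acts locally finitely on the $\mathfrak r^+$-invariants, with finitely many weights. Filter $N_i$ by the annihilators of the powers of $\mathfrak r^+$. We see that $N_i$ is a sum of generalized weight spaces, and that its weights are obtained from a finite set by subtracting sums of roots of $\mathfrak r^+$.

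I claim that these weight spaces are finite-dimensional. Assume this for all $N_j$ with $j<i$. Then each $H_p(\mathfrak r^-,N_j)$ has finite-dimensional weight spaces and, by Casselman–Osborne, finitely many weights. So it is finite-dimensional.

Consider the spectral sequence
$$H_p(\mathfrak r^-,N_j)\Rightarrow H_{p+j}(\mathfrak n_{x'},V).$$
Its abutment is finite-dimensional, and so are the sources of all differentials arriving at the position $(0,i)$. Hence $N_i/\mathfrak r^-N_i$ is finite-dimensional. Descending induction on the weights proves the claim for $N_i$.

The Euler–Poincaré principle now applies to both spectral sequences. With $R=\sum_i(-1)^i\operatorname{ch}N_i$, it gives
$$\mathcal E_x=\det(1-e\exp X\mid\mathfrak r^+)\,R,\qquad\mathcal E_{x'}=\det(1-e\exp X\mid\mathfrak r^-)\,R .$$
Cross-multiplication gives the lemma. ∎

*Proof of Proposition 6.2.* Let $x$ be defined by a generic element $H'+H''$, with $H'\in i\mathfrak t$ and $H''\in\mathfrak a$. Along the path $H'+rH''$, $r\ge1$, the weights that vanish on $\mathfrak t$ or on $\mathfrak a$ keep their signs. The other hyperplanes are crossed one at a time. The chamber $\mathfrak c_x$ does not change along the path, so by Lemma 6.4 we may replace $x$ by the point obtained for large $r$.

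Apply Section 5 with $Y=-H''$. Then $\mathfrak a$ is central in $\mathfrak m$, and $\mathfrak n_x=\mathfrak u_{\mathbb C}\oplus(\mathfrak n_x\cap\mathfrak m_{\mathbb C})$.

Use Proposition 5.2, then Lemma 6.3 for the modules $H_i(\mathfrak u,V)$ of $M$, then the Hochschild–Serre spectral sequence of the ideal $\mathfrak u_{\mathbb C}\subset\mathfrak n_x$. This gives (7) whenever $e\exp X$ is regular and contracting. Such $X$ form a non-empty open subset of $\mathfrak c_x$, and Lemma 4.2 extends the equality to $\mathfrak c_x$. ∎

# III. Characters of representations

In this part $V$ is a module and $e\in K$.

## 7. The character formula

**Theorem 7.1.** *Let $\lambda\in(\mathfrak h^*)^e$, regular or not. For every $X\in\mathfrak g(e)$ such that $e\exp X$ is regular,*
$$k_e(X)\,\Theta_{V_\lambda}(e\exp X)=\frac1{|W^e_\lambda|}\sum_{O\in G(e)_0\backslash\mathcal B^e}c_V(e,O,\lambda)\ \widehat\beta_{O,\lambda}(X).\tag{8}$$
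*Here $V_\lambda$ is viewed as a module for $\langle e\rangle G_0$. On $eG_0$, the character $\Theta_V$ is the sum of the $\Theta_{V_\lambda}$ for $\lambda\in(\mathfrak h^*)^e/W^e$.*

Every regular element of $G$ is of the form $e\exp X$ with $e$ elliptic and $X\in\mathfrak g(e)$. So these formulas give the entire character.

**Remark 7.2.** **(1)** Take $G=SL(2,\mathbb R)$ and $e=1$. The orbits are two open discs and a circle. For the trivial representation, $\lambda=-\rho$ and all three coefficients equal $1$. Each disc has $\varepsilon_O=-1$. The formula then expresses the trivial character as a principal series character minus two discrete series characters.

For a limit of discrete series, $\lambda=0$. The coefficients are $1$ and $-1$ on the discs and $1$ on the circle, and $|W^e_\lambda|=2$.

**(2)** Take $G=GL(2,\mathbb R)$ and $e=\operatorname{diag}(1,-1)$. Then $\mathcal B^e$ has two points, each with $\delta_e=2$. For the trivial representation, (8) reads $k_e=\frac12(\mathrm e^{\alpha/2}+\mathrm e^{-\alpha/2})$, where $\pm\alpha$ are the roots.

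**(3)** For regular $\lambda$, the $\widehat\beta_{O,\lambda}$ are linearly independent by 2.2 (c). The coefficients in (8) are then the only possible ones.

**(4)** For negative $\lambda$ and $V$ with infinitesimal character $\chi_\lambda$, the spaces $H_i(\mathfrak n_x,V)_{\lambda+\rho}$ are the derived fibres of the Beilinson–Bernstein localization of $V$. For a standard module they vanish outside one $K_{\mathbb C}$-orbit, and on that orbit they lie in a single degree. Formula (8) then has the shape of Ducloux's formula: a sum over the fixed points of $e$ in one orbit, weighted by traces on the inducing datum. This remark is not used below.

*Beginning of the proof of the theorem.* The last assertion follows from 4.1 (c) and 3.1 (c). By Casselman–Osborne, $c_V(e,O,\lambda)$ depends only on $V_\lambda$.

Suppose that $\lambda$ is regular, so that $W^e_\lambda=\{1\}$. Let $\Phi$ be the difference of the two sides of (8). It is of finite type near $0$, by 4.1 (b) and 2.2 (b).

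By 4.2, 3.1 (c) and 2.2 (b), on each entire chamber $\mathfrak c$ of each $\mathfrak j_e$ we have
$$\Phi=\sum_{x\in\mathcal B^e(\mathfrak j_e)}f(\mathfrak c,x)\,\mathrm e^{\lambda_x}/\Pi_x ,$$
with constant coefficients. The exponents are distinct, regular for $\mathfrak g(e)$, and of equal square length. So Lemma 1.2 applies, with one element of $\Lambda$ for each component of $\mathcal B^e$.

Let $O_x$ be the orbit of $x$. By Proposition 6.2 and 2.2 (c),
$$f(\mathfrak c_x,x)=c_V(e,O_x,\lambda)-\sum_Oc_V(e,O,\lambda)\,d_O(\mathfrak c_x,x)=0 .$$
Hence all the $f(\mathfrak c,x)$ vanish. This proves (8) for regular $\lambda$. …

## 8. Passage to the singular case

For singular $\lambda$, several fixed points give the same exponent and Lemma 1.2 no longer applies. I prove a finer identity, one fixed point at a time.

*End of the proof of the theorem.* Fix $\mathfrak j_e$, a chamber $\mathfrak c$, and $x\in\mathcal B^e(\mathfrak j_e)$. For each module $V$, define an exponential polynomial by
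$$\Delta_V=(\Pi_x\Theta_{V,e})|_{\mathfrak c}-\sum_{\lambda\in(\mathfrak h^*)^e}\Big(\sum_Oc_V(e,O,\lambda)\,d_O(\mathfrak c,x)\Big)\mathrm e^{\lambda_x}.$$
By the regular case, its coefficient at every regular $\lambda$ vanishes. This gives 4.3 (ii).

For $y\in\mathcal B^e$ and $\mu\in(\mathfrak h^*)^e$, let $t_y(\mu)$ be the trace of $e$ on the $\mu$-weight space of the semisimplification of the $\mathfrak b_y$-module $F$. The connected group with Lie algebra $\operatorname{ad}\mathfrak g(e)_{\mathbb C}$ acts on $F$ and commutes with $e$. So $t_y(\mu)$ depends only on the component of $\mathcal B^e$ containing $y$.

On a Cartan subalgebra of $\mathfrak g(e)$ contained in $\mathfrak b_y$, we have
$$\operatorname{tr}(e\exp X\mid F)=\sum_\mu t_y(\mu)\,\mathrm e^{\mu_y(X)} .$$
Since $\Theta_{V\otimes F}=\Theta_V\,\Theta_F$, Proposition 6.2 gives
$$c_{V\otimes F}(e,O,\lambda)=\sum_\mu t_y(\mu)\,c_V(e,O,\lambda-\mu)\qquad(y\in O).$$
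Only orbits $O$ in the component of $x$ occur in $\Delta_V$, and for these $t_y=t_x$. Hence 4.3 (i) holds, and Lemma 4.3 gives $\Delta_V=0$.

Thus, for every $x\in\mathcal B^e(\mathfrak j_e)$ and every $\lambda\in(\mathfrak h^*)^e$, the term of exponent $\lambda_x$ in $\Theta_{V,e}|_{\mathfrak c}$ is
$$\sum_Oc_V(e,O,\lambda)\,d_O(\mathfrak c,x)\,\mathrm e^{\lambda_x}/\Pi_x .$$

Fix $\lambda$ and sum over $x$. By 2.2 (b), the result is $\sum_Oc_V(e,O,\lambda)\,\widehat\beta_{O,\lambda}$. By 3.1 (c), the sum counts each term of $\Theta_{V_\lambda,e}|_{\mathfrak c}$ exactly $|W^e_\lambda|$ times. This is (8). ∎

In particular, the polynomials $p_\lambda$ of 4.1 (c) are constant for singular $\lambda$ as well.

## 9. The tempered case

Part (b) below shows that complex contours cannot be avoided in Theorem 7.1. That real orbits fail for non-tempered representations is a familiar observation; see the introductions of [SV 98] and [HO 17].

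**Corollary 9.1.** **(a)** *The formulas of [Duc 02, Th. 10.2], with $k_e$ continued as in (1), hold for every $X\in\mathfrak g(e)$ such that $e\exp X$ is regular.*

**(b)** *For an irreducible module $V$, the following are equivalent:*

*(i) $V$ comes from a tempered unitary representation;*

*(ii) near $0$, $\Theta_{V,1}$ is a finite linear combination of Fourier transforms of tempered Liouville measures of orbits in $i\mathfrak g^*$;*

*(iii) $\Theta_{V,1}$ is a tempered distribution on $\mathfrak g$.*

*Proof of the corollary.* **(a)** After multiplication by $\Pi_x$, both sides are analytic on each chamber, by 4.2 and 1.1 (a). Every chamber meets every neighbourhood of $0$.

**(b)** Ducloux's theorem gives (i) ⇒ (ii), and the argument of (a) gives (ii) ⇒ (iii).

Assume (iii). Let $\mathfrak j=\mathfrak t\oplus\mathfrak a$ be $\theta$-stable and maximally split. Take a generic $Y\in\mathfrak a$, with the notation of Section 5, and take $x\in\mathcal B(\mathfrak j)$ with $\mathfrak b_x\subset\mathfrak p_{\mathbb C}$. Let $\psi$ be a test function on $\mathfrak j$, supported where $X$ is regular and the roots of $\mathfrak u$ have negative real part.

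Fix a test density of mass one near $0$ in $[\mathfrak j,\mathfrak g]$. Push its product with $\Pi_x(X)\psi(X-tY)\,dX$ forward under $(A,X)\mapsto\mathrm e^{\operatorname{ad}A}X$. For $t\ge0$, the Jacobian of this map is bounded below on the support, and its derivatives grow polynomially in $t$. So the Schwartz seminorms of the resulting test densities grow polynomially.

By (iii) and Proposition 6.2, the function
$$t\longmapsto\sum_\lambda c_V(1,x,\lambda)\,\mathrm e^{t\lambda_x(Y)}\int\mathrm e^{\lambda_x}\psi$$
has polynomial growth. We can choose $\psi$ so that exactly one prescribed integral is non-zero. Hence $c_V(1,x,\lambda)\neq0$ implies $\operatorname{Re}\lambda_x(Y)\le0$.

Let $\nu$ be an eigenvalue of $Y$ on $H_0(\mathfrak u,V)$ with maximal real part. By 5.1 (b), it does not occur in the higher homology. The part of $\mathcal E_x$ belonging to $\nu$ is therefore the character of the non-zero finite-dimensional $\mathfrak m$-module $H_0(\mathfrak u,V)_\nu$, multiplied by $\det(1-\exp X\mid\mathfrak n_x\cap\mathfrak m_{\mathbb C})$. This is non-zero, so $\operatorname{Re}\nu\le\rho_x(Y)$.

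This inequality, for all generic $Y$, is Casselman's criterion for temperedness [Wal 88, §§4.3, 5.1, 5.2]. The restriction of $V$ to $G_0$ is semisimple, so it is a sum of tempered unitary modules. Finally, $V$ embeds in the module unitarily induced from this restriction, which gives (i). ∎

## Index of notation

| Symbol | Defined in |
|---|---|
| $K$, $\theta$, $\Theta_V$, $\langle\,,\rangle$ | 0.1 |
| $\mathcal B$, $\mathfrak h$, $W$, $\rho$, $\lambda_x$, $V_\lambda$, $\Pi_x$, $\mathfrak c_x$ | 0.2 |
| $\widehat\beta_\mu$ | §1 |
| $\widetilde\Omega_\lambda$, $\omega$, $\Gamma_{O,\lambda}$, $\varepsilon_O$ | 2.1 |
| $\widehat\beta_{O,\lambda}$, $d_O(\mathfrak c,y)$ | 2.1, 2.2, 3.2 |
| $\mathcal B^s$, $W^s_\lambda$, $\delta_s$, $k_s$ | §3 |
| $\Theta_{V,s}$, $F$ | §4 |
| $M$, $\mathfrak u$, $\mathfrak p$, $a_t$ | §5 |
| $\mathcal E_x$, $c_V(e,O,\lambda)$ | 6.1, 6.2 |
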